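\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Vg}{\mathcal{V}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{On the Schatten class of the resolvent of non-selfadjoint
Schr\"odinger operators: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Almog and Helffer that the
resolvent of an analytically dilated magnetic Schr\"odinger operator
with complex potential $V$ lies in every Schatten class that contains
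the resolvent of $-\Delta_A+|V|$. After a shift and multiplication by
one explicit function, bounded and with bounded inverse, the operator
becomes coercive. The classical Lax--Milgram lemma then gives a
factorization of the resolvent from which the theorem is read off. The
same formula yields the converse, on an arbitrary open set.
\end{abstract}

\section{Introduction}
\label{sec:1}

Compactness of the resolvent says little about the spectrum of a
non-selfadjoint operator, which may even be empty. The usual criterion
for completeness of the generalized eigenfunctions
\cite[Corollary XI.9.31]{DS} requires the Schatten class of the
resolvent. Motivated by problems in superconductivity, Almog and
Helffer \cite{AH} showed, for a large family of Schr\"odinger
operators, that this class can be obtained from a selfadjoint problem.
Our purpose is to give a simpler proof of their result.

We first describe the operators. Let $\Omega\subseteq\R^d$ be open and
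non-empty, let $A\in C^2(\overline\Omega,\R^d)$, and write
\[
 \partial_{A_k}=\partial_k-iA_k\,,\qquad
 B_{k\ell}=\partial_\ell A_k-\partial_kA_\ell\,,\qquad
 |B|^2=\sum_{k,\ell}B_{k\ell}^2\,.
\]
Fix angles $\alpha_1,\dots,\alpha_d\in(-\pi/4,\pi/4)$, so that
$K=\min_k\cos2\alpha_k$ is positive, and consider
\begin{equation}
\label{eq:P}
 \PP=-\sum_{k=1}^de^{2i\alpha_k}\partial_{A_k}^2+V\,,\qquad V=V_1+V_2\,,
\end{equation}
where $V_1\in C^1(\overline\Omega,\C)$ and
$V_2\in L^\infty_{loc}(\overline\Omega,\C)$. Set
\[
 m=\sqrt{1+|V_1|^2+|B|^2}\,.
\]
We assume that there are constants $\lambda^*$, $C$ and $C_\epsilon$
such that, in $\Omega$,
\begin{align}
 \Re V_1&\geq-\lambda^*\,,\label{eq:H1}\\
 |\nabla V_1|+\max_{k,\ell}|\nabla B_{k\ell}|&\leq C\,m\,,\label{eq:H2}\\
 |V_2|&\leq\epsilon\,m+C_\epsilon\quad\text{for every }\epsilon>0\,.
 \label{eq:H3}
\end{align}
In \cite{AH} it is also assumed that $\partial\Omega$ is of class
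$C^{2,\alpha}$ and that $m\to\infty$ at infinity. We need neither
condition. We denote by $\PP^D$ the Dirichlet realization of $\PP$, and
by $H$ the selfadjoint Dirichlet realization of $-\Delta_A+|V|$, where
$\Delta_A=\sum_k\partial_{A_k}^2$. Both definitions are recalled in
Section~\ref{sec:2}.

For $0<p<\infty$, a compact operator $T$ between Hilbert spaces belongs
to the Schatten class $C^p$ if its singular values
$\mu_1(T)\geq\mu_2(T)\geq\dots$ satisfy $\sum_n\mu_n(T)^p<\infty$. In
particular, $TT^*\in C^p$ if and only if $T\in C^{2p}$. We use the
following standard facts \cite[Section XI.9]{DS}: $C^p$ is a vector
space, it is stable under taking adjoints and under composition with
bounded operators, and the product of two operators in $C^{2p}$ lies in
$C^p$. By the resolvent identity, if the resolvent of an operator is in
$C^p$ at one point of the resolvent set, then it is in $C^p$ at every
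such point.

The main result is Theorem 1.1 of \cite{AH}.

\begin{theorem}
\label{thm:main}
Assume \eqref{eq:H1}--\eqref{eq:H3}. For every $p>0$ and every
$\lambda\in\rho(H)\cap\rho(\PP^D)$,
\[
 (H-\lambda)^{-1}\in C^p\ \Longrightarrow\ (\PP^D-\lambda)^{-1}\in C^p\,.
\]
\end{theorem}

The proof also shows that $\rho(H)\cap\rho(\PP^D)$ contains a negative
half-line. A few more lines show that nothing is lost in the comparison.

\begin{theorem}
\label{thm:converse}
Under the same assumptions, and for the same $p$ and $\lambda$,
\[
 (\PP^D-\lambda)^{-1}\in C^p\ \Longrightarrow\ (H-\lambda)^{-1}\in C^p\,.
\]
\end{theorem}

The difficulty is that $\Im V$ may be unbounded both above and below,
so that the form $a$ of $\PP$ need not be sectorial. Almog and Helffer
overcome it by a generalization of the Lax--Milgram theorem
\cite[Theorems 2.1 and 2.2]{AH}. Its hypotheses are two inequalities,
one for $a$ and one for the adjoint form, which they verify with the
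multiplier $\Im V_1/m$. They then treat $V_2$ as a perturbation and
compare $(\PP^*\PP)^{1/2}$ with $-\Delta_A+m$ by the min-max principle.
Their converse \cite[Theorem 1.2]{AH} requires a separate series of
graph norm estimates. For the operators \eqref{eq:P} it is obtained when
the angles are all equal, or when $\Omega$ is $\R^d$ or a half-space.

The later treatments known to us rest on the same generalized
Lax--Milgram theorem. When all the angles vanish,
Krej\v{c}i\v{r}\'{\i}k, Raymond, Royer and Siegl \cite{KRRS} obtain both
implications on arbitrary open sets by proving, in addition, that the
graph norm controls $\|\Delta_Au\|_2$ and $\|Vu\|_2$ separately (see also
\cite{SS}). For operators without magnetic field, Gerhat and Siegl
\cite[Section 2.3]{GS} show that the resolvent is in $C^p$ whenever the
embedding of the form domain into $L^2$ is in $C^{2p}$. These works
relax \eqref{eq:H2} and go beyond \cite{AH} in other directions, which
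we do not pursue.

We observe that no extension of the classical theory is needed. For
large constants $M$ and $\gamma$, put
\[
 w=M+\frac{V_1}{m}\,.
\]
Then the form of $\bar w\,(\PP+\gamma)$ is coercive in the ordinary
sense. Unlike $\Im V_1/m$, the function $w$ has a bounded inverse, so
this factor affects neither invertibility nor Schatten classes. Both
theorems thus follow from a single inequality. The proof uses no
generalized representation theorem, no estimate for the adjoint form and
no graph norm estimate.

Several ingredients are borrowed. The idea of testing against the
potential divided by $m$ comes from \cite{AH}, whose estimate of
$\Re a(u,u)+\Im a(u,m^{-1}(\Im V_1)u)$ is the model for
Proposition~\ref{prop:coercive}. Lemma~\ref{lem:B}, a commutator
estimate of a familiar kind (cf.\ \cite{HM}), also appears in \cite{AH},
and we include its proof. Making a form coercive by an isomorphism of
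the test space is the $T$-coercivity of Bonnet-Ben Dhia, Ciarlet and
Zw\"olf \cite{BCZ}, whose kinship with the method of \cite{AH} is noted
in \cite{KRRS}. Finally, we pass through the embedding of the form
domain as in \cite{GS}. What we add is the reduction to a coercive form
by the invertible factor $w$, and its use for both implications.

In Section~\ref{sec:2} we prove the coercivity estimate and factor the
resolvent. Theorems~\ref{thm:main} and~\ref{thm:converse} are deduced in
Section~\ref{sec:3}. The last section contains two examples.

\section{The Dirichlet realization}
\label{sec:2}

\subsection{Preliminaries}

We write $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$ for the norm and
scalar product of $L^2(\Omega)$, the latter being linear in its first
argument. Let $H^1_{0,A}(\Omega)$ be the closure of $C_0^\infty(\Omega)$
for the norm given by $\|u\|_A^2=\|\nabla_Au\|_2^2+\|u\|_2^2$. By
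definition, the form domain of $H$ is the Hilbert space
\[
 \Vg=\{u\in H^1_{0,A}(\Omega)\,:\,|V|^{1/2}u\in L^2(\Omega)\}\,,\qquad
 \|u\|_\Vg^2=\|u\|_A^2+\int_\Omega|V|\,|u|^2\,dx\,,
\]
and the form of $H+1$ is the scalar product of $\Vg$. The forms
\[
 t(u,v)=\sum_{k=1}^de^{2i\alpha_k}
 \langle\partial_{A_k}u,\partial_{A_k}v\rangle\,,\qquad
 a(u,v)=t(u,v)+\int_\Omega Vu\bar v\,dx
\]
are continuous on $\Vg\times\Vg$. We put
$a_\gamma(u,v)=a(u,v)+\gamma\langle u,v\rangle$. The operator $\PP^D$ is
the one associated with $a$: for $u\in\Vg$ and $f\in L^2(\Omega)$,
\begin{equation}
\label{eq:def}
 u\in D(\PP^D)\ \text{ and }\ \PP^Du=f\quad\Longleftrightarrow\quad
 a(u,v)=\langle f,v\rangle\ \text{ for all }v\in\Vg\,.
\end{equation}

Call $g\in C^1(\Omega,\C)$ a \emph{multiplier} if $g$ and $\nabla g$ are
bounded. Since $\nabla_A(gu)=g\nabla_Au+u\nabla g$, multiplication by
such a function is a bounded operator on $H^1_{0,A}(\Omega)$ and on
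$\Vg$. By \eqref{eq:H2}, $|\nabla m|/m$ is bounded and
\[
 \phi=V_1/m\,,\qquad b_{k\ell}=B_{k\ell}/m
\]
are multipliers. This is our only use of \eqref{eq:H2}. Note that
$|\phi|\leq1$ and
\begin{equation}
\label{eq:q}
 \bar\phi\,V_1=m-q\,,\qquad\text{where }q=\frac{1+|B|^2}{m}\,.
\end{equation}
The remainder $q$ is controlled by the kinetic energy.

\begin{lemma}
\label{lem:B}
There is $C>0$ such that $\int_\Omega q\,|u|^2\,dx\leq C\|u\|_A^2$ for
all $u\in H^1_{0,A}(\Omega)$.
\end{lemma}

\begin{proof}
By Fatou's lemma we may assume that $u\in C_0^\infty(\Omega)$. Take the
scalar product of $iB_{k\ell}u=[\partial_{A_k},\partial_{A_\ell}]u$ with
$b_{k\ell}u$ and integrate by parts:
\[
 i\int_\Omega\frac{B_{k\ell}^2}{m}\,|u|^2\,dx
 =\langle\partial_{A_k}u,\partial_{A_\ell}(b_{k\ell}u)\rangle
 -\langle\partial_{A_\ell}u,\partial_{A_k}(b_{k\ell}u)\rangle\,.
\]
As $b_{k\ell}$ is a multiplier, the right-hand side has modulus at most
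$C\|u\|_A^2$. Sum over $k,\ell$ and use $1/m\leq1$.
\end{proof}

In \cite{AH} the space $\Vg$ is defined with $V_1$ in place of $V$. This
gives the same space, and hence the same operator $\PP^D$. Indeed,
\eqref{eq:q} and \eqref{eq:H3} yield
\begin{equation}
\label{eq:weights}
 m\leq|V_1|+q\leq|V|+q+\tfrac12m+C_{1/2}\,,\qquad
 1+|V_1|+|V|\leq C\,m\,.
\end{equation}
So by the lemma, for $u\in H^1_{0,A}(\Omega)$ the integrals of
$|V_1||u|^2$, $|V||u|^2$ and $m|u|^2$ are all finite as soon as one of
them is.

\subsection{A coercive form}

\begin{proposition}
\label{prop:coercive}
There are $M\geq2$ and $c>0$ such that, with $w=M+\phi$ and for all
sufficiently large $\gamma>0$,
\begin{equation}
\label{eq:coercive}
 \Re a_\gamma(u,wu)\geq c\,\|u\|_\Vg^2\qquad\text{for all }u\in\Vg\,.
\end{equation}
Both $w$ and $1/w$ are multipliers.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:B}, and because $\phi$ is a multiplier, there is
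$C_0>0$ such that
\[
 |t(u,\phi u)|+\int_\Omega q\,|u|^2\,dx\leq C_0\|u\|_A^2\,.
\]
Take $M=(C_0+2)/K\geq2$. Then $1\leq\Re w\leq|w|\leq M+1$, which gives
the last assertion. Since $t(u,wu)=M\,t(u,u)+t(u,\phi u)$ and
$\Re t(u,u)\geq K\|\nabla_Au\|_2^2$, we have
\begin{equation}
\label{eq:kinetic}
 \Re t(u,wu)\geq\|\nabla_Au\|_2^2+\int_\Omega(q-C_0)\,|u|^2\,dx\,.
\end{equation}
For the potential we use \eqref{eq:H1} and \eqref{eq:q}, and then
\eqref{eq:H3} with $\epsilon=1/(2M+2)$. For all large $\gamma$ we obtain,
pointwise in $\Omega$,
\begin{equation}
\label{eq:potential}
\begin{split}
 \Re\big(\bar w\,(V+\gamma)\big)
 &\geq-M\lambda^*+(m-q)-(M+1)|V_2|+\gamma\\
 &\geq\tfrac12m-q+C_0\,.
\end{split}
\end{equation}
Multiply \eqref{eq:potential} by $|u|^2$, integrate, and add
\eqref{eq:kinetic}. The result is
\[
 \Re a_\gamma(u,wu)\geq\|\nabla_Au\|_2^2+\frac12\int_\Omega m\,|u|^2\,dx\,,
\]
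and \eqref{eq:coercive} follows because $1+|V|\leq Cm$.
\end{proof}

\subsection{The resolvent of $\PP^D$}

Fix $w$ and $\gamma$ as above. Let $J:\Vg\to L^2(\Omega)$ be the
inclusion, and define a bounded operator $G$ on $\Vg$ by
\[
 \langle Gu,v\rangle_\Vg=a_\gamma(u,wv)\,.
\]
By \eqref{eq:coercive} we have
$\Re\langle Gu,u\rangle_\Vg\geq c\|u\|_\Vg^2$. The classical
Lax--Milgram lemma states that such an operator has a bounded inverse.

Since $v\mapsto wv$ is a bijection of $\Vg$, we may replace $v$ by $wv$
in \eqref{eq:def}. The equation $(\PP^D+\gamma)u=f$ then reads
$\langle Gu,v\rangle_\Vg=\langle\bar wf,Jv\rangle$ for all $v\in\Vg$,
that is, $Gu=J^*(\bar wf)$. In the same way, $(H+1)u=f$ reads $u=J^*f$.
Therefore $-\gamma\in\rho(\PP^D)$ and
\begin{equation}
\label{eq:factor}
 \boxed{\ (\PP^D+\gamma)^{-1}=J\,G^{-1}J^*\,\bar w\,,\qquad
 (H+1)^{-1}=JJ^*\,.\ }
\end{equation}
In particular $\PP^D$ is closed. It is densely defined because each of
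the four factors of its resolvent has dense range.

\section{The Schatten class}
\label{sec:3}

\subsection{Proof of Theorem \ref{thm:main}}

If $(H-\lambda)^{-1}\in C^p$, then $JJ^*\in C^p$ by \eqref{eq:factor},
so $J$ and $J^*$ are in $C^{2p}$. Hence $(\PP^D+\gamma)^{-1}$ is the
product of the two operators $J$ and $G^{-1}J^*\bar w$, both in
$C^{2p}$. It is therefore in $C^p$, and so is $(\PP^D-\lambda)^{-1}$.
\qed

\subsection{On the optimality of the comparison}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Let $S=JG^{-1}J^*=(\PP^D+\gamma)^{-1}\bar w^{-1}$. Given
$f\in L^2(\Omega)$, the function $u=Sf$ satisfies $Gu=J^*f$. With
$c'=c\|G\|^{-2}$ we get
\begin{equation}
\label{eq:realpart}
 \Re\langle f,Sf\rangle=\Re\langle Gu,u\rangle_\Vg
 \geq c\|u\|_\Vg^2\geq c'\|J^*f\|_\Vg^2
 =c'\langle(H+1)^{-1}f,f\rangle\,.
\end{equation}
Thus $0\leq2c'(H+1)^{-1}\leq S+S^*$. If the resolvent of $\PP^D$ is in
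$C^p$, then so is $S+S^*$, and by the min-max principle so is
$(H+1)^{-1}$.
\end{proof}

\begin{remark}
The singular values can also be compared one by one, as they are in
\cite[Section 3]{AH}. Suppose that $(H+1)^{-1}$ is compact, with
eigenvalues $\tau_1\geq\tau_2\geq\dots$ and orthonormal eigenfunctions
$e_1,e_2,\dots$. On the span of $e_1,\dots,e_n$, \eqref{eq:realpart}
gives $\|Sf\|_2\geq c'\tau_n\|f\|_2$. If instead $u=Sf$ is orthogonal to
$e_1,\dots,e_{n-1}$, which imposes $n-1$ linear conditions on $f$, it
gives
\[
 c\,\|u\|_2^2\leq c\,\tau_n\|u\|_\Vg^2\leq\tau_n\|f\|_2\|u\|_2\,.
\]
By the min-max principle, $c'\tau_n\leq\mu_n(S)\leq\tau_n/c$. As
$1\leq|w|\leq M+1$, it follows that
\[
 c'\,\tau_n\leq\mu_n\big((\PP^D+\gamma)^{-1}\big)
 \leq\frac{M+1}{c}\,\tau_n\qquad\text{for all }n\geq1\,.
\]
\end{remark}

\section{Examples}
\label{sec:4}

\subsection{A one-dimensional example}

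The complex Airy operator $\PP=-d^2/dx^2+ix$ on $\R$ shows what the
factor $w$ does. Translate a normalized test function by $s$. As
$s\to\pm\infty$, the translates $u_s$ satisfy
$a_\gamma(u_s,u_s)=is+O(1)$ and $\|u_s\|_\Vg^2=|s|+O(1)$, so
\eqref{eq:coercive} fails for every constant $w$. The function
$w=2+ix/m$, with $m=\sqrt{1+x^2}$, rotates the two ends of the line in
opposite directions. Since $|w'|\leq1$ and $x^2/m\geq m-1$, we find for
$\gamma=1$ that
\begin{align*}
 \Re a_1(u,wu)&\geq2\|u'\|_2^2-\|u'\|_2\|u\|_2
 +\int_\R\Big(\frac{x^2}{m}+2\Big)|u|^2\,dx\\
 &\geq\|u'\|_2^2+\int_\R m\,|u|^2\,dx\,.
\end{align*}
The $n$th eigenvalue of $-d^2/dx^2+|x|$ is of order $n^{2/3}$. We
recover the known fact that the resolvent of $\PP^D$ is in $C^p$ exactly
when $p>3/2$.

\subsection{A two-dimensional example}

Let $r\geq2$ and $k\geq1$ be integers, let $|\theta|\leq\pi/2$, and let
$|\alpha_1|,|\alpha_2|<\pi/4$. Operators of the form
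\[
 \PP=-e^{2i\alpha_1}\partial_x^2
 -e^{2i\alpha_2}\Big(\partial_y-i\frac{x^r}{r}\Big)^2+e^{i\theta}y^{2k}
\]
arise in \cite[Section 4]{AH} by analytic dilation. Here
$|B_{12}|=|x|^{r-1}$, $V_1=e^{i\theta}y^{2k}$ and $V_2=0$, so
\eqref{eq:H1}--\eqref{eq:H3} hold. By Theorems~\ref{thm:main}
and~\ref{thm:converse}, on any open set $\Omega\subseteq\R^2$ the
Schatten classes containing the resolvent of $\PP^D$ do not depend on
$\alpha_1$, $\alpha_2$ or $\theta$.

\end{document}
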